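\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hyp}{$(H)$}
\newcommand{\hyplang}{$(H_{\mathit{Langevin}})$}
\newcommand{\hypmck}{$(H_{\mathit{McKean}})$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
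\numberwithin{equation}{section}

\title{Lagrangian stochastic models with specular reflection in Lipschitz domains:
well-posedness under a sharp tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness in law for conditional McKean Lagrangian models with specular
reflection in an arbitrary bounded Lipschitz domain. For a bounded measurable interaction, every
initial law in the domain is allowed. For an interaction that grows like $|u|^\theta$ in the
velocities, $0<\theta\le1$, we assume that $\E\exp(a|U_0|^{3\theta/2})$ is finite for all $a$.
This condition is sharp: for each given $a$ we construct a model in a cube with two solutions. We
also obtain the trace of the density on the wall and the mean no-permeability condition. The
solution is strong and pathwise unique if the initial velocity has all its moments and the kernel
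is Lipschitz in the state of the particle; no regularity is needed in the averaged velocity. This
extends a theorem of Bossy and Jabir, which requires a $\mathcal C^3$ boundary, a bounded
interaction and an initial density lying between two positive radial profiles.
\end{abstract}

\section{Introduction}

Let $\D\subset\R^d$ be a bounded domain with outward unit normal $n$, and let $\sigma,T>0$. We
study the position and velocity $Z_t=(X_t,U_t)$, $0\le t\le T$, of a particle governed by
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
X_t&=X_0+\int_0^tU_s\,ds,\\
U_t&=U_0+\int_0^tB(s,X_s,U_s)\,ds+\sigma W_t+K_t,\\
K_t&=-2\sum_{0<s\le t}\big(U_{s-}\cdot n(X_s)\big)\,n(X_s)\,\ind_{\{X_s\in\partial\D\}}.
\end{aligned}\right.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$. The drift averages a given kernel $b$ over the velocities
found at the position of the particle:
\begin{equation}\label{eq:drift}
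B(t,x,u)=\int_{\R^d}b(t,x,u,v)\,\pi_{t,x}(dv),\qquad \pi_{t,x}=\mathrm{Law}(U_t\mid X_t=x).
\end{equation}
A kernel $b=b(v)$ gives the drift $\E[b(U_t)\mid X_t]$ of Bossy and Jabir \cite{BJ15}. The kernel
$b=v-u$ gives $\E[U_t\mid X_t]-U_t$, the relaxation to the local mean velocity that appears in
Lagrangian models of turbulence and in local alignment models.

Write $\Rc(t,x,u)=(t,x,u-2(u\cdot n(x))n(x))$. The reflection in \eqref{eq:model} should impose on
the trace $\gamma(\rho)$ of the density $\rho_t$ of $Z_t$ the specular condition
\begin{equation}\label{eq:specular}
\gamma(\rho)\circ\Rc=\gamma(\rho)\quad\text{a.e. on }(0,T]\times\partial\D\times\R^d,
\end{equation}
and consequently the mean no-permeability condition
\begin{equation}\label{eq:noperm}
\frac{\int(u\cdot n(x))\,\gamma(\rho)(t,x,u)\,du}{\int\gamma(\rho)(t,x,u)\,du}=0
\quad\text{for a.e. }(t,x)\in(0,T]\times\partial\D .
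\end{equation}
Since our initial laws may be singular, we adapt the notion of trace of \cite{BJ15} as follows.
The surface measure is denoted by $dS$.

\begin{definition}\label{def:trace}
A nonnegative locally integrable function $\gamma(\rho)$ on $(0,T]\times\partial\D\times\R^d$ is
the trace of $\rho$ if, for all $t\in(0,T]$ and
$f\in\mathcal C_c^\infty((0,T]\times\overline\D\times\R^d)$,
\begin{multline}\label{eq:green}
\int_0^t\!\!\int_{\partial\D\times\R^d}(u\cdot n)\gamma(\rho)f\,dS\,du\,ds
=-\int_{\D\times\R^d}f(t)\rho_t\\
+\int_0^t\!\!\int_{\D\times\R^d}\Big(\partial_sf+u\cdot\nabla_xf+B\cdot\nabla_uf
+\frac{\sigma^2}2\triangle_uf\Big)\rho_s\,ds .
\end{multline}
\end{definition}

For bounded interactions, the model was solved in the whole space by Bossy, Jabir and Talay
\cite{BJT}, and in a half-space in \cite{BJ11}. The closest result to ours is the main theorem of
\cite{BJ15}. It assumes that $\partial\D$ is $\mathcal C^3$, that $b=b(v)$ is bounded, and that the
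initial density satisfies
$0<\underline P_0(|u|)\le\rho_0(x,u)\le\overline P_0(|u|)$ together with weighted $L^2$ bounds. It
gives a weak solution with a trace, unique among the solutions whose marginals lie in a weighted
$L^2$ space. A particle approximation followed in \cite{BJ18}. Work with Menozzi on strong
solutions in the whole space was announced by Jabir \cite{Jtalk}.

Girsanov's theorem and relative entropy have since become standard tools for McKean--Vlasov
equations with measurable drifts, including drifts of linear growth (Lacker \cite{La}, Han
\cite{Han}). Arnese \cite{Ar} used them for nondegenerate conditional equations with bounded
coefficients, and his uniqueness argument would adapt to bounded kernels here once the confined
process is constructed. Unbounded kernels raise a different problem, because the moments of a law
give no uniform control of its conditional laws. For local alignment, weak solutions of the
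kinetic equation were constructed by compactness by Karper, Mellet and Trivisa \cite{KMT}. We know
of no earlier uniqueness theorem for \eqref{eq:model} with an unbounded interaction and large
rough data.

For the linear equation with specular reflection, Zhu \cite{Zhu} proved well-posedness and H\"older
estimates in $\mathcal C^{1,1}$ domains, and Carrapatoso and Mischler \cite{CM} proved
ultracontractivity in smooth domains. Niebel and Valentini \cite{NV} showed that the natural trace
inequality can fail below $\mathcal C^{1,1/2}$, even for bounded velocities, and well-posedness of
the stationary equation in the energy space of a Lipschitz domain is left open in \cite{Va}. We do
not address that question. We work with trajectories, and obtain the trace as the intensity of
the collisions.

\subsection{Main results}

Put $\jap u=(1+|u|^2)^{1/2}$. Our hypotheses \hyp\ consist of the following two groups.
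\begin{description}
\item[\hyplang-$(i)$] $\D$ is a bounded connected open set with Lipschitz boundary.
\item[\hyplang-$(ii)$] The law $\mu_0$ of $Z_0$ is a probability measure on $\D\times\R^d$.
\item[\hypmck-$(i)$] $b$ is Borel and $|b(t,x,u,v)|\le L(\jap u^\theta+\jap v^\theta)$ for some
$L>0$ and $\theta\in[0,1]$.
\item[\hypmck-$(ii)$] $\int\exp\big(a\jap u^{3\theta/2}\big)\,\mu_0(dx,du)<\infty$ for every $a>0$.
\end{description}
The last condition is empty when $\theta=0$. We set $n=0$ at the boundary points that have no
tangent plane.

A \emph{solution} of \eqref{eq:model} is an adapted c\`adl\`ag process with values in
$\overline\D\times\R^d$, on a filtered space carrying the Brownian motion $W$, such that
$\int_0^T\E\jap{U_t}^\theta dt<\infty$, the sum defining $K$ converges absolutely, and
\eqref{eq:model}--\eqref{eq:drift} hold. The integrability requirement is there to give a meaning
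to \eqref{eq:drift}. No density is assumed to exist.

\begin{theorem}\label{thm:main}
Assume \hyp.
\begin{itemize}
\item[(i)] Equation \eqref{eq:model} has a solution, and it is unique in law. Its law is
equivalent to that of the solution with $b=0$. Almost surely there are finitely many collisions,
and $Z_t$ has an a.e. positive density $\rho_t$ for every $t>0$.
\item[(ii)] The density has an a.e. positive trace, which satisfies \eqref{eq:specular}.
Condition \eqref{eq:noperm} holds with the integrals taken over any ball $\{|u|\le M\}$. If $U_0$
has moments of all orders, both integrals converge over $\R^d$, and \eqref{eq:noperm} holds
without restriction.
\item[(iii)] Suppose that $U_0$ has moments of all orders and that $b$ is Lipschitz in $(x,u)$,
uniformly in $(t,v)$. Then pathwise uniqueness holds and the solution is strong.
\end{itemize}
\end{theorem}

The moment assumption in (ii) and (iii) is automatic when $\theta>0$. Part (iii) covers $b=v-u$,
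and every measurable $b=b(v)$ of at most linear growth. Under the hypotheses of \cite{BJ15}, part
(i) shows that the solution constructed there, which enjoys additional weighted Sobolev bounds, is
the only one. The range of $\theta$ cannot be enlarged: for $\theta>1$ and
$b=\jap u^{\theta-1}u$, the speed is a one-dimensional diffusion that explodes.

One cannot replace ``every $a$'' by a fixed $a$ in \hypmck-$(ii)$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $\D=(-3,3)^d$, $\sigma=T=1$, $\theta\in(0,1]$ and $a>0$. There exist a Borel kernel
and a probability measure $\mu_0$ on $\D\times\R^d$ such that, for some $L$,
\[
|b(t,x,u,v)|\le L\min(\jap u,\jap v)^\theta,\qquad
\int\exp\big(a\jap u^{3\theta/2}\big)\,\mu_0(dx,du)<\infty,
\]
and \eqref{eq:model} has two solutions whose marginal laws differ at arbitrarily small times.
\end{theorem}

In particular, finite moments of all orders do not ensure uniqueness for any $\theta>0$.
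Theorem~\ref{thm:sharp} concerns the class of kernels as a whole. We do not determine the threshold
for $d=1$, for kernels $b=b(v)$, or for $b=v-u$. Nor do we find the least number of moments needed
in (ii) and (iii) when $\theta=0$.

Here is a heuristic for the exponent. Suppose that the particles with $\jap u^\theta\approx R$ have
mass $\exp(-R^\kappa)$. Where they dominate the conditional law, they can amplify a perturbation
at rate $R^2$. At time $t$ the slow particles have reached all of $\D$ with density at least
$\exp(-Ct^{-3})$, so this domination ends when $t\approx R^{-\kappa/3}$. The gain
$\exp(R^{2-\kappa/3})$ balances the mass when $\kappa=3/2$.

Section \ref{sec:linear} constructs the process without drift and bounds its transition density.
Section \ref{sec:apriori} derives a priori bounds on the conditional moments of a solution. In
Section \ref{sec:nonlinear} we prove Theorem~\ref{thm:main}; the main observation is that, for a
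bounded kernel, the square root of the Girsanov density solves an equation with Lipschitz
coefficients in $L^2$. Section \ref{sec:example} proves Theorem \ref{thm:sharp}. A regularity
estimate used for pathwise uniqueness is postponed to the Appendix.

\subsection{Notation}

Let $\Sigma=\partial\D\times\R^d$, $\Sigma^\pm=\{(x,u)\in\Sigma:\pm u\cdot n(x)>0\}$ and
$\Sigma^0=\Sigma\setminus(\Sigma^+\cup\Sigma^-)$. Thus $\Sigma^0$ contains all $(x,u)$ for which
there is no tangent plane at $x$. A subscript $T$ denotes the product with $(0,T]$. The flux
measure on $\Sigma_T$ is
\[
d\lambda=|u\cdot n(x)|\,dt\,dS(x)\,du,
\]
and $\Rc$ preserves it. We write $|A|$ for Lebesgue measure, $|K|_t$ for the total variation of
$K$ on $[0,t]$, and $\|\cdot\|_{TV}$ for the total variation norm of measures. The constants $c,C$
may change from line to line.

\section{Preliminaries: the confined Langevin process in a Lipschitz domain}\label{sec:linear}

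Only \hyplang\ is used in this section. For $z=(x,u)\in\D\times\R^d$ and a continuous path $w$ with
$w_0=0$, consider
\begin{equation}\label{eq:linear}
X_t=x+\int_0^tU_s\,ds,\qquad U_t=u+w_t+K_t,
\end{equation}
with $K$ as in \eqref{eq:model}. The free flow
$\phi_t(x,u)=(x+tu+\int_0^tw_s\,ds,\;u+w_t)$ is a measure-preserving bijection of $\R^{2d}$.

\subsection{Well-posedness of \eqref{eq:linear}}

Follow the free motion from $z$ until the first time $\tau_1$ at which it meets $\Sigma$, and put
$\xi_1=(\tau_1,Z_{\tau_1-})$. The particle comes from inside, so $\xi_1\notin\Sigma_T^-$. If
$\xi_1\in\Sigma^0_T$, stop. Otherwise restart the free motion from $\Rc\xi_1$. Since the boundary
has a tangent plane at that point, the position lies in $\D$ for a positive time. Continuing in
this way defines the collisions $\xi_k=(\tau_k,Z_{\tau_k-})$.

We call $(z,w)$ \emph{admissible} if this procedure is never stopped and reaches $T$ after finitely
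many collisions. It then produces the only solution of \eqref{eq:linear}. Indeed, any solution is
free until $\tau_1$ and has the prescribed jump there. By right continuity of its velocity it then
lies in $\D$ for a positive time, so it is free until $\tau_2$, and so on.

\begin{theorem}\label{thm:linear}
For every $z\in\D\times\R^d$, the pair $(z,\sigma W)$ is a.s. admissible. The resulting Markov
process, with laws $\PP_z$, has the following properties.
\begin{itemize}
\item[(a)] For Borel functions $g,F\ge0$,
\begin{equation}\label{eq:liouville}
\int_{\D\times\R^d}\E_z\,g(Z_t)\,dz\le\int_{\D\times\R^d}g,\qquad
\int_{\D\times\R^d}\E_z\sum_kF(\xi_k)\,dz\le\int_{\Sigma_T^+}F\,d\lambda .
\end{equation}
\item[(b)] For every initial law and $t>0$, the law of $Z_t$ is equivalent to Lebesgue measure on
$\D\times\R^d$. The collision measure $\E\sum_k\delta_{\xi_k}$ has the same null sets as $\lambda$
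on $\Sigma_T^+$.
\end{itemize}
\end{theorem}

The proof adapts the Liouville measure argument for deterministic billiards \cite[Chapter 6]{CFS}.
The noise then removes the exceptional set of initial points.

\begin{proof}
\emph{Step 1: a fixed path $w$.} For fixed $u$, the map $(t,y)\mapsto y-tu-\int_0^tw_s\,ds$ is
Lipschitz from $(0,T]\times\partial\D$ to $\R^d$, with Jacobian $|(u+w_t)\cdot n(y)|$. The area
formula, integrated in $u$, gives
\begin{equation}\label{eq:area}
\int_{\R^{2d}}\ \sum_{t\in(0,T]:\,\phi_t(z)\in\Sigma}F(t,\phi_t(z))\,dz=\int_{\Sigma_T}F\,d\lambda .
\end{equation}
Define $\Pi(t,x,u)=\phi_t^{-1}(x,u)$ on $\Sigma_T$. By \eqref{eq:area}, $\Pi(\Sigma_T^0)$ is
Lebesgue-null, and $\Pi$ carries $\lambda$ to Lebesgue measure on every Borel set on which it is
injective. A transversal crossing is the only visit of a free trajectory to $\Sigma$ in some
rational time interval. Hence $\Sigma_T^+\cup\Sigma_T^-$ is a countable union of such Borel sets.

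Let $A_k$ be the set of initial points $z$ for which $\xi_1,\dots,\xi_k$ exist and belong to
$\Sigma_T^+$. Put $z_0=z$ and $z_k=\Pi\Rc\xi_k$. Then $z_{k-1}=\Pi\xi_k$, and $Z_t=\phi_t(z_k)$
between $\tau_k$ and $\tau_{k+1}$. By induction, $A_k$ splits into countably many Borel pieces on
each of which $z\mapsto\xi_k$ and $z\mapsto z_k$ are injective and measure-preserving. So
$z_k\notin\Pi(\Sigma_T^0)$ for a.e. $z\in A_k$, and for a.e. $z$ the procedure is never stopped.

The past of a trajectory can be recovered from its present state, by following the free flow
backwards and undoing the reflections. Therefore the maps $(k,z)\mapsto\xi_k$ and $z\mapsto Z_t$
are injective on their whole domains of definition. As they are piecewise measure-preserving, both
inequalities in \eqref{eq:liouville} hold for the fixed path $w$, the integrals being taken over
these domains.

\emph{Step 2: no accumulation.} Take $w=\sigma W$. Reflections preserve the speed, so
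$|U_t|^2=|u|^2+2\sigma\int_0^tU_s\cdot dW_s+d\sigma^2t$ as long as the process is defined. Hence
the speed is a.s. bounded on its interval of definition. By Step 1 with $F=\ind_{\{|u|\le M\}}$,
for a.e. $z$ there are finitely many collisions with speed at most $M$. So $(z,\sigma W)$ is a.s.
admissible for a.e. $z$, and (a) follows.

Now fix any $z$. On $\{\tau_1>\eps\}$, $Z_\eps$ equals the nondegenerate Gaussian vector
$\phi_\eps(z)$, which is independent of the later increments of $W$. The probability that
$(z,\sigma W)$ is not admissible is thus at most $\PP_z(\tau_1\le\eps)$, which tends to $0$ with
$\eps$. The same argument and (a) give the absolute continuity statements in (b).

\emph{Step 3: positivity.} Since $\D$ is connected, any two states in $\D\times\R^d$ are joined in
time $t$ by a smooth curve in $\D$. By the Cameron--Martin theorem, the free Gaussian bridge
between these states stays in any given tube around the curve with positive probability. So $Z_t$
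has an a.e. positive density.

Let $E\subset\Sigma_T^+$ be null for the collision measure. For rational $s\in(0,T)$, let $E_s^w$
be the set of $(t,x,u)\in\Sigma_T^+$, with $t>s$, whose backward free trajectory stays in $\D$
during $[s,t)$. By the Markov property and the positivity just proved, for a.e. $w$ and a.e. state
at time $s$, the next collision is not in $E$. Then \eqref{eq:area} gives
$\lambda(E\cap E_s^w)=0$ for a.e. $w$. The sets $E_s^w$ cover $\Sigma_T^+$, so $\lambda(E)=0$.
\end{proof}

\subsection{Bounds on the semigroup}

Gluing the vertical directions of finitely many Lipschitz charts gives a smooth vector field
$\mathbf N$ with $\mathbf N\cdot n\ge1$ wherever $n\ne0$. At a collision, $U\cdot\mathbf N(X)$
decreases by at least the size of the jump of $U$. So if $w$ is a continuous semimartingale and
$(z,w)$ is a.s. admissible, It\^o's formula gives
\begin{equation}\label{eq:K}
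|K|_t\le C\Big(1+\sup_{s\le t}|U_s|^2\Big)+\int_0^t\mathbf N(X_s)\cdot dw_s .
\end{equation}
Thus $K$ is much smaller than the noise on most short intervals. We exploit this by a one-step
Gaussian approximation, in the spirit of Fournier and Printems \cite{FP}. Let
$\zeta_V=\inf\{t:|U_t|\ge V\}$.

\begin{proposition}\label{prop:upper}
For $V\ge1$, $0<t\le1\wedge T$, $z\in\D\times\R^d$ and Borel $E\subset\D\times\R^d$,
\[
\PP_z(Z_t\in E,\ \zeta_V>t)\le C\,(V^7t^{-3})^{2d}\,|E| .
\]
\end{proposition}

\begin{proof}
Put $\eps=\frac12\,8^{-2d}$. We first show that, for any initial law, the law of $Z_t$ restricted
to $\{\zeta_V>t\}$ is the sum of a measure with density at most $C(V^7t^{-3})^{2d}$ and a measure
of mass at most $\eps$.

Let $\eta\in(0,\frac12]$, $\delta=(\eta^2t/V^2)^2$ and $r=\eta\delta^{3/2}$. By \eqref{eq:K},
$\E|K|_{t\wedge\zeta_V}\le CV^2$. So there is a deterministic interval
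$[s-\delta,s]\subset[0,t/2]$ such that
\[
\E\big[|K|_{s\wedge\zeta_V}-|K|_{(s-\delta)\wedge\zeta_V}\big]\le CV^2\delta/t .
\]
Write $X_s=\bar X+\int_{s-\delta}^s(K_q-K_{s-\delta})\,dq$. Given the past at time $s-\delta$, the
vector $\bar X$ is Gaussian with covariance $\frac13\sigma^2\delta^3\,\mathrm{Id}$. The
$2r$-neighbourhood of $\partial\D$ is covered by a fixed number of strips of vertical width $Cr$
around Lipschitz graphs. Therefore
\[
\PP\big(\dist(X_s,\partial\D)\le r,\ \zeta_V>s\big)
\le\frac{Cr}{\delta^{3/2}}+\frac{CV^2\delta^2}{tr}\le C\eta .
\]
Fix $\eta$ so that $C\eta\le\eps$. On the rest of $\{\zeta_V>t\}$, the motion is free during
$[s,s+r/V]$, where $r/V=\eta^7t^3V^{-7}\le t/2$. The free transition density over that time is at
most $C(r/V)^{-2d}$, and by \eqref{eq:liouville} this bound persists until time $t$. This proves
the claim.

Apply the claim on $[0,t/2]$, then to the remaining measure on $[t/2,3t/4]$, and so on. The mass
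of the remainder tends to zero. By \eqref{eq:liouville}, the other parts contribute at time $t$ a
density at most $C\sum_{j\ge1}\eps^{j-1}(8^jV^7t^{-3})^{2d}\le C(V^7t^{-3})^{2d}$.
\end{proof}

\begin{proposition}\label{prop:lower}
For each compact $\Kc\subset\D\times\R^d$ there are $C_0,s_0>0$ such that, for $z\in\Kc$,
$0<s\le s_0$ and Borel $A\subset\D$,
\[
\PP_z(X_s\in A,\ \tau_1>s)\ge\exp(-C_0s^{-3})\,|A| .
\]
\end{proposition}

\begin{proof}
Let $z=(x_0,u_0)\in\Kc$ and $x\in\D$. By the uniform interior cone property, there is a point $y$
with $\dist(x+r(y-x),\D^c)\ge cr$ for $0\le r\le1$. Join $x_0$ to $y$, inside a fixed compact
subset of $\D$, by a polygonal line with a bounded number of segments. Run through it during
$[0,\frac12]$, with zero speed at each vertex, and continue with $x+4r(1-r)(y-x)$ for
$r\in[\frac12,1]$. This gives a $\mathcal C^{1,1}$ curve $\Gamma$ from $x_0$ to $x$ with
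\[
\Gamma'(0)=0,\qquad|\Gamma''|\le C,\qquad\dist(\Gamma(r),\D^c)\ge c(1-r).
\]
Set $g(r)=\Gamma(r/s)+r(1-r/s)u_0$ on $[0,s]$. Then $(g,g')(0)=z$, $g(s)=x$ and
$\int_0^s|g''|^2\le Cs^{-3}$. For small $s$ we also have $\dist(g(r),\D^c)\ge\frac c2(1-r/s)$.

Let $I_r=\int_0^rW_q\,dq$, and let $p_s$ be the density of $\sigma I_s$. By the Cameron--Martin
formula, the density of $X_s$ at $x$ on the event $\{\tau_1>s\}$ equals
\[
p_s(0)\,\E\Big[\ind_{\{g+\sigma I\text{ stays in }\D\}}
\exp\Big(-\frac1\sigma\int_0^sg''\cdot dW-\frac1{2\sigma^2}\int_0^s|g''|^2\Big)\,\Big|\,I_s=0\Big].
\]
If $I_s=0$ and $\sup_{[0,s]}|W|\le1$, then $|I_r|\le s(1-r/s)$, so the indicator equals $1$ for
small $s$. The event $\{\sup_{[0,s]}|W|\le1\}$ is invariant under $W\mapsto-W$. By scaling, its
conditional probability is at least $\frac12$ for small $s$. Jensen's inequality now bounds the
density below by $\frac12p_s(0)\exp(-Cs^{-3})$.
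\end{proof}

\section{On the conditional moments of a solution}\label{sec:apriori}

Assume \hyp\ and consider any solution of \eqref{eq:model}. Put
\[
Y_t=\jap{U_t}^\theta,\qquad B_t=B(t,X_t,U_t),\qquad
\Lambda_t(x)=\int\jap v^{2\theta}\,\pi_{t,x}(dv).
\]
The constants of this section depend on $\D,\sigma,T,L,\theta,\mu_0$ and on the indicated
parameters. They do not otherwise depend on the kernel or on the solution.

\subsection{Tails and change of probability}

\begin{lemma}\label{lem:tails}
Let $\Xi$ be one of the random variables $\sup_tY_t$, $|B_t|$, $\Lambda_t(X_t)^{1/2}$ or
$\big(\frac1{t-s}\int_s^t|B_r|^2dr\big)^{1/2}$. For all $a,R>0$, the probability of $\{\Xi\ge R\}$
is at most $C_a\exp(-aR^{3/2})$.
\end{lemma}

\begin{proof}
The function $\jap u^\theta$ is invariant under reflections, and its gradient and Laplacian are
bounded by $1$ and $d$. By It\^o's formula, $Y\le\xi+\mathcal VY$, where
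\[
(\mathcal VY)_t=L\int_0^t\big(Y_s+\E[Y_s\mid X_s]\big)\,ds,\qquad\xi=Y_0+C+\sup_t|M_t|,
\]
and $M$ is a continuous martingale with $d[M]_t\le\sigma^2dt$. The operator $\mathcal V$ is linear
and positive, and $\|(\mathcal VY)_t\|_p\le2L\int_0^t\|Y_s\|_p\,ds$ for all $p\ge1$. Since
$\int_0^T\|Y_s\|_1ds<\infty$, we have $(\mathcal V^kY)_t\to0$ in $L^1$. Hence
$Y\le\sum_k\mathcal V^k\xi$ and $\|Y_t\|_p\le e^{2LT}\|\xi\|_p$. It follows that
\[
\|\sup_tY_t\|_p\le C(\|Y_0\|_p+\sqrt p)=o(p^{2/3})\qquad(p\to\infty),
\]
the last estimate being a consequence of \hypmck-$(ii)$. By Jensen's and Minkowski's inequalities,
$\|\Xi\|_p=o(p^{2/3})$ in all four cases, uniformly. Apply Markov's inequality with $p=aR^{3/2}$.
\end{proof}

We now pass to the canonical space of $(Z_0,W)$. Let $\PP$ be the product of $\mu_0$ and Wiener
measure, and $(\F_t)$ the augmented filtration. Let $Z$ be the solution of \eqref{eq:linear} with
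$w=\sigma W$. From now until the end of Section \ref{sec:trace}, $\E$ refers to $\PP$.

A solution of \eqref{eq:model} solves \eqref{eq:linear} with $w=\sigma W+\int B_s\,ds$, and
$\int_0^T|B_s|^2ds<\infty$ a.s. The law of a Brownian motion with such a drift is absolutely
continuous with respect to Wiener measure \cite[Theorem 7.4]{LS}. So the law $\Q$ of
$(Z_0,w/\sigma)$ satisfies $\Q\ll\PP$. In particular $(Z_0,w)$ is a.s. admissible, and the solution
has the law of $Z$ under $\Q$. We may therefore identify solutions with probabilities $\Q\ll\PP$
that agree with $\PP$ on $\F_0$, satisfy the integrability requirement, and make
$W-\sigma^{-1}\int B_s\,ds$ a Brownian motion, $B$ being computed from $\Q$.

Let $\Ec_t$ be the density of $\Q$ on $\F_t$. Martingale representation and Girsanov's theorem
give $d\Ec_t=\sigma^{-1}\Ec_tB_t\cdot dW_t$. Hence $\psi=\sqrt\Ec$ satisfies
\begin{equation}\label{eq:psi}
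\psi_t=1+\frac1{2\sigma}\int_0^t\psi_sB_s\cdot dW_s-\frac1{8\sigma^2}\int_0^t\psi_s|B_s|^2ds .
\end{equation}
To justify this even if $\Ec$ reaches $0$, stop when $\Ec=1/k$ and let $k\to\infty$, using
$\E\int_0^T\psi_s^2|B_s|^4ds<\infty$.

Let $\Q^s=\Ec_s\cdot\PP$. It agrees with $\Q$ up to time $s$, and has no drift afterwards. For
$s<t$ and $\ell>0$ put
\[
\epsilon(s,t,\ell)=\Q\Big(\sup_{s\le r\le t}|\log(\Ec_r/\Ec_s)|\ge\ell\Big).
\]
For $V\ge4$, let $G_V$ be the event that $\sup_t|U_t|<V$ and that both $\log\Ec$ and $Y$ oscillate
by less than $1$ on every time interval of length at most $2/V$.

\begin{lemma}\label{lem:switch}
\begin{itemize}
\item[(a)] If $\xi$ is $\F_t$-measurable and $0\le\xi\le1$, then
$\E_{\Q^s}\xi\le e^\ell\big(\E_\Q\xi+\epsilon(s,t,\ell)\big)$.
\item[(b)] If $0<m\le\ell$, then
$\epsilon(s,t,\ell)\le C_a\exp\big(-a(m/(t-s))^{3/4}\big)+2\exp(-\ell^2/8m)$. Moreover,
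\begin{equation}\label{eq:G}
\Q(G_V^c)\le\Q(\sup_t|U_t|\ge V)+C\exp(-V^{1/4}).
\end{equation}
\item[(c)] Let $t\ge1/V$, $E\in\F_{t-1/V}$, and let $A\subset\D$ be Borel. Let $F\ge0$ vanish at
times $\le1/V$. Then
\begin{align}
\Q(G_V\cap E\cap\{X_t\in A\})&\le CV^{21d}\,\Q(E)\,|A|,\label{eq:Gdensity}\\
\E_\Q\Big[\ind_{G_V}\sum_kF(\xi_k)\Big]&\le CV^{20d}\int_{\Sigma_T^+}F\,d\lambda .\label{eq:Gflux}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $\{\Ec_s>0\}$, let $S$ be the first time $r\ge s$ at which $|\log(\Ec_r/\Ec_s)|=\ell$. Then
$\Ec_s\le e^\ell\Ec_{S\wedge t}$, and so
$\E[\Ec_s\xi]\le e^\ell\big(\E[\Ec_t\xi]+\E[\Ec_S;S\le t]\big)$.

(b) Under $\Q$ we have $\log(\Ec_r/\Ec_s)=M_r+\frac12[M]_r$, where $M$ is a continuous martingale
with $[M]_r=\sigma^{-2}\int_s^r|B_q|^2dq$. Bound $\Q([M]_t>m)$ by Lemma \ref{lem:tails}, and use
the exponential martingale inequality on the complement. For \eqref{eq:G}, choose $O(V)$ intervals
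of length at most $4/V$ such that every interval of length $2/V$ lies in one of them. On each,
apply this bound with $\ell=\frac12$ and $m=V^{-1/2}$. The process $Y$ is treated in the same way,
since its drift is at most $|B|+C$ and its diffusion coefficient is at most $\sigma$.

(c) Let $s=t-1/V$. On $G_V$ we have $\Ec_t\le e\,\Ec_s$ and $\sup_{[s,t]}|U|<V$. So the left side
of \eqref{eq:Gdensity} is at most $e\,\Q^s(E,\ \sup_{[s,t]}|U|<V,\ X_t\in A)$. By Proposition
\ref{prop:upper}, the $\Q^s$-law of $Z_t$ restricted to $E\cap\{\sup_{[s,t]}|U|<V\}$ has density at
most $CV^{20d}\Q(E)$. Integration over $A\times\{|u|<V\}$ gives \eqref{eq:Gdensity}. The same
comparison, continued until time $t+1/V$, and \eqref{eq:liouville} give \eqref{eq:Gflux} for the
collisions in $(t,t+1/V]$. Sum over $t=1/V,2/V,\dots$
\end{proof}

\subsection{Improved tails at positive times}

\begin{proposition}\label{prop:key}
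Let $\theta>0$. There is $R_0$ such that, for $t\in(0,T]$ and $R\ge\max(R_0,t^{-2})$, the set
$A=\{x\in\D:\Lambda_t(x)>2R^2\}$ satisfies
\[
\Q(X_t\in A)+|A|\le\exp(-R^4).
\]
\end{proposition}

\begin{proof}
Put $q=\Q(X_t\in A)$, $s=R^{-1/2}\le t$, $V=R^{24/\theta}$ and $\tau=1/V<s$. By \eqref{eq:G} and
Lemma \ref{lem:tails}, $g:=\Q(G_V^c)\le C\exp(-R^6)$. We compare $q$ and $|A|$ in both directions.

\emph{Lower bound.} There is a compact $\Kc\subset\D\times\R^d$, independent of the solution, with
$\Q(Z_r\in\Kc)\ge\frac12$ for all $r\in[0,T]$. Indeed, the functions
$r\mapsto\PP(\dist(X_r,\partial\D)\le1/k\text{ or }|U_r|\ge k)$ are upper semicontinuous and
decrease to $0$ as $k\to\infty$. So they converge uniformly. To pass to $\Q$, use
$\Q(\cdot)\le e^\ell\PP(\cdot)+\epsilon(0,T,\ell)$ and Lemma \ref{lem:switch}(b) with $m=\ell$.

Let $k_r(z)=\PP_z(X_r\in A,\tau_1>r)$. Then $k_\tau\le C\tau^{-3d/2}|A|$. By the Markov property
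and Proposition \ref{prop:lower},
\[
\E_{\Q^{t-s}}k_\tau(Z_{t-\tau})\ge\E_\Q k_s(Z_{t-s})\ge\tfrac12\exp(-C_0R^{3/2})|A| .
\]
Apply Lemma \ref{lem:switch}(a) and (b) on $[t-s,t-\tau]$, with $m=R^{3/2}$ and
$\ell=\kappa R^{3/2}$. Since $m/(s-\tau)\ge R^2$, we get
\[
\E_\Q k_\tau(Z_{t-\tau})\ge|A|\Big(\tfrac12e^{-(\kappa+C_0)R^{3/2}}
-C_aV^{3d/2}\big(e^{-aR^{3/2}}+e^{-\kappa^2R^{3/2}/8}\big)\Big).
\]
Choose $\kappa\ge1$ with $\kappa^2/8\ge\kappa+C_0+1$, and take $a=\kappa^2/8$. For large $R$ the
negative term is at most half the positive one. On the other hand, Lemma \ref{lem:switch}(a) gives
\[
\E_\Q k_\tau(Z_{t-\tau})\le\Q^{t-\tau}(X_t\in A)\le e\,(q+g).
\]
So there is a constant $C_1$ such that, for large $R$,
\begin{equation}\label{eq:Aq}
|A|\le\exp(C_1R^{3/2})\,(q+g).
\end{equation}

\emph{Upper bound.} By the definition of $A$, $2R^2q\le\E_\Q[Y_t^2;X_t\in A]$. Hence
$q\le\E_\Q[Y_t^2;Y_t>R,X_t\in A]$. On $G_V$ we have $Y_t^2\le2V^2$, and $Y_t>R$ implies
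$Y_{t-\tau}>R-1$. So \eqref{eq:Gdensity} and the Cauchy--Schwarz inequality give
\[
q\le CV^{21d+2}\,\Q(Y_{t-\tau}>R-1)\,|A|+Cg^{1/2}.
\]
Use \eqref{eq:Aq}, and Lemma \ref{lem:tails} with $a=C_1+1$. For large $R$ the first term is at
most $\frac12(q+g)$. Thus $q\le C\exp(-R^6/2)$, and \eqref{eq:Aq} completes the proof.
\end{proof}

\section{Well-posedness of the nonlinear model}\label{sec:nonlinear}

\subsection{Bounded kernels}

To a progressive process $\psi\in L^2(dt\otimes\PP)$ we associate the conditional law $\pi_{t,x}$
of $U_t$ given $X_t=x$ under $\psi_t^2\cdot\PP$. Let $B_t[\psi]$ be the corresponding drift
\eqref{eq:drift}, evaluated at $Z_t$. Jointly measurable versions are obtained by disintegration
in $(t,x)$. For two such processes and a fixed time, which we omit from the notation, define
$\alpha,\alpha',\delta\ge0$ by
\[
\alpha^2=\E[\psi^2\mid X],\qquad\alpha'^2=\E[\psi'^2\mid X],\qquad
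\delta^2=\E[(\psi-\psi')^2\mid X].
\]
Where $\alpha\alpha'>0$, we have
\[
\E\Big[\Big(\frac\psi\alpha-\frac{\psi'}{\alpha'}\Big)^2\,\Big|\,X\Big]
=\frac{\delta^2-(\alpha-\alpha')^2}{\alpha\alpha'}\le\frac{\delta^2}{\alpha\alpha'} .
\]
Factor $\psi^2/\alpha^2-\psi'^2/\alpha'^2$ and apply the Cauchy--Schwarz inequality. For any
function $\varphi$ of the velocity, this gives
\begin{equation}\label{eq:fibre}
\Big|\int\varphi\,d(\pi_X-\pi'_X)\Big|
\le\big(\|\varphi\|_{L^2(\pi_X)}+\|\varphi\|_{L^2(\pi'_X)}\big)
\min\Big(1,\frac\delta{\sqrt{\alpha\alpha'}}\Big).
\end{equation}

\begin{proposition}\label{prop:bounded}
Suppose that $|b|\le M$. The maps $\psi_t\mapsto\psi_tB_t[\psi]$ and
$\psi_t\mapsto\psi_t|B_t[\psi]|^2$ are Lipschitz in $L^2(\PP)$, with constants $3M$ and $5M^2$.
Equation \eqref{eq:model} has a unique solution in law.
\end{proposition}

\begin{proof}
Write $B=B[\psi]$ and $B'=B[\psi']$. On $\{0<\alpha\le\alpha'\}$, use
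$\psi B-\psi'B'=\psi(B-B')+(\psi-\psi')B'$. By \eqref{eq:fibre}, the conditional $L^2$ norm of this
expression given $X$ is at most $2M\alpha\delta/\sqrt{\alpha\alpha'}+M\delta\le3M\delta$. The bound
is immediate if $\alpha=0$, and on $\{\alpha>\alpha'\}$ we exchange the two processes. The second
map is treated in the same way, using $\big||B|^2-|B'|^2\big|\le2M|B-B'|$.

By Picard iteration, \eqref{eq:psi} with $B=B[\psi]$ has exactly one solution in
$L^2(dt\otimes\PP)$. Its square is the exponential martingale of the bounded process
$B[\psi]/\sigma$. So $\psi_T^2\cdot\PP$ is a solution of \eqref{eq:model}. Conversely, every
solution of \eqref{eq:model} gives a solution of \eqref{eq:psi}.
\end{proof}

This proves Theorem \ref{thm:main}(i) for $\theta=0$, in view of Theorem \ref{thm:linear}.

\subsection{Uniqueness and construction for unbounded kernels}

We use the classical Hellinger identity \cite[Chapter IV]{JS} and optimise a truncation level, as
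in Yudovich's uniqueness argument \cite{Yu}.

\begin{proposition}\label{prop:stability}
Let $\theta>0$. Let $\Q,\Q'$ be solutions with initial law $\mu_0$, for kernels $b,b'$ that both
satisfy \hypmck-$(i)$. Put
\[
\Delta=\int_0^T\Big(\E_{\Q'}\Big|\int(b-b')(t,Z_t,v)\,\pi'_{t,X_t}(dv)\Big|^4\Big)^{1/2}dt .
\]
There is a constant $C$ such that, for all $a>0$ and all small $s>0$,
\begin{equation}\label{eq:stability}
\E(\psi_T-\psi_T')^2\le\exp(Cs^{-3})\big(C_a\exp(-as^{-3})+\Delta\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:psi} and It\^o's formula for $\psi\psi'$,
\[
h(t):=\E(\psi_t-\psi'_t)^2=\frac1{4\sigma^2}\int_0^t\E\big[\psi_r\psi'_r|B_r-B'_r|^2\big]\,dr .
\]
Write $B-B'=\int b\,d(\pi_X-\pi'_X)+\int(b-b')\,d\pi'_X$. By the Cauchy--Schwarz inequality, the
second term contributes at most $C\Delta$. For the first we use \eqref{eq:fibre}, in which the sum
of the two norms is at most $L(2Y+\sqrt\Lambda+\sqrt{\Lambda'})$, with $\Lambda=\Lambda_r(X_r)$.
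Since $\E[\psi\psi'\mid X]\le\alpha\alpha'$ and
$\E[\psi\psi'Y^2\mid X]\le\alpha\alpha'\sqrt{\Lambda\Lambda'}$, we obtain
\[
\E\Big[\psi\psi'\Big|\int b\,d(\pi_X-\pi'_X)\Big|^2\,\Big|\,X\Big]
\le C\max(\Lambda,\Lambda')\min(\delta^2,\alpha\alpha').
\]
The set $\{\max(\Lambda,\Lambda')\le2R^2\}$ contributes at most $CR^2h$ to the expectation. For the
rest, note that
\[
\E[\alpha\alpha'\Lambda;\Lambda>2R^2]\le\big(\E_\Q[\Lambda^2;\Lambda>2R^2]\big)^{1/2}
\le C\,\Q(\Lambda>2R^2)^{1/4},
\]
and similarly for $\Lambda'$. Thus, for any bounded positive function $R(r)$,
\[
h(t)\le C\Delta+C\int_0^t\Big(R(r)^2h(r)+\Q\big(\Lambda>2R(r)^2\big)^{1/4}
+\Q'\big(\Lambda'>2R(r)^2\big)^{1/4}\Big)dr .
\]
Take $R(r)=s^{-2}$ for $r\le s$ and $R(r)=\max(r^{-2},s^{-1})$ for $r>s$. Then
$\int_0^TR^2\le Cs^{-3}$. The last two terms of the integrand are at most $C_a\exp(-as^{-3})$, by
Lemma \ref{lem:tails} for $r\le s$ and by Proposition \ref{prop:key} for $r>s$. Gronwall's lemma
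gives \eqref{eq:stability}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) for $\theta>0$]
\emph{Uniqueness.} In \eqref{eq:stability} take $b=b'$ and $a>C$, and let $s\to0$.

\emph{Existence.} Let $b^M$ be the projection of $b$ on the closed ball of radius $M$. It satisfies
\hypmck-$(i)$, and $|b-b^M|\le|b|^2/M$. Let $\Q_M=(\psi^M_T)^2\cdot\PP$ be the solution for $b^M$,
with drift $B^M$. For the pair $(\Q_M,\Q_{M'})$, Lemma \ref{lem:tails} gives
$\Delta\le C\min(M,M')^{-2}$. In \eqref{eq:stability}, let $M,M'\to\infty$ and then $s\to0$. Since
$h$ is nondecreasing, $\psi^M_t$ converges in $L^2(\PP)$, uniformly in $t$, to some $\psi_t$. So
$\Q_M$ converges in total variation to $\Q=\psi_T^2\cdot\PP$, which inherits the moment bounds on
$\sup_tY_t$.

Let $B$ be the drift computed from $b$ and $\Q$. Then $(\psi_t^M)^2B^M_t\to\psi_t^2B_t$ in
$L^1(\PP)$, uniformly in $t$. Indeed, if both kernels are replaced by a fixed $b^{M_0}$, this
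follows from the Lipschitz bound of Proposition \ref{prop:bounded}. The replacement costs at most
$C/M_0$, uniformly in $M\ge M_0$. For bounded $\F_s$-measurable $\xi$, we may now pass to the limit
in
\[
\E_{\Q_M}\Big[\xi\Big(W_t-W_s-\frac1\sigma\int_s^tB^M_r\,dr\Big)\Big]=0,
\]
because $\sup_M\E_{\Q_M}|W_t|^2<\infty$. So $W-\sigma^{-1}\int B_r\,dr$ is a $\Q$-martingale. Since
$\Q\ll\PP$, its bracket is $t\,\mathrm{Id}$, and it is a Brownian motion. Thus $\Q$ is a solution.

\emph{Equivalence.} Let $t_0>0$. By Proposition \ref{prop:key},
$\int_{t_0}^T\int_\D\Lambda_t\,dx\,dt<\infty$. Proposition \ref{prop:upper}, used on each event
$\{\zeta_V>T\}$, shows that $\int_{t_0}^T\Lambda_t(X_t)\,dt<\infty$ $\PP$-a.s. Hence
$\int_{t_0}^T|B_t|^2dt<\infty$ $\PP$-a.s., and so $\Ec_T>0$ a.s. on $\{\Ec_{t_0}>0\}$. Since $\Ec$
is continuous and $\Ec_0=1$, letting $t_0\to0$ gives $\Ec_T>0$ a.s. The remaining assertions follow
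from Theorem \ref{thm:linear}.
\end{proof}

\subsection{The trace and the mean no-permeability condition}\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Theorem \ref{thm:linear}(b) and the equivalence of $\Q$ and $\PP$, the measure
$\E_\Q\sum_k\delta_{\xi_k}$ has a density $\gamma$, with values in $(0,\infty]$, with respect to
$\lambda$ on $\Sigma_T^+$. Extend $\gamma$ to $\Sigma_T^-$ by \eqref{eq:specular}.

If $U_0$ has all its moments, take $M=\infty$. Otherwise $\theta=0$, and we take any finite $M$.
Let $\Omega_0=\{\inf_t|U_t|\le M\}$. In both cases $\ind_{\Omega_0}\sup_t|U_t|$ has all its moments
under $\Q$. For $\theta>0$ this follows from Lemma \ref{lem:tails}. For $\theta=0$ it holds because
$\jap{U_t}$ is a continuous semimartingale with bounded drift and diffusion coefficient. By
\eqref{eq:K} and \eqref{eq:G},
\[
\E_\Q\big[|K|_T^2;\Omega_0\big]<\infty,\qquad
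\Q(\Omega_0\setminus G_V)\le C_pV^{-p}\quad\text{for all }p .
\]

Fix $t_0>0$ and put $a_k=U_{\tau_k-}\cdot n(X_{\tau_k})$, so that $|K|_T=2\sum_ka_k$. Let $N_\eta$
be the number of collisions with $\tau_k>t_0$, $|U_{\tau_k}|\le M$ and $\eta<a_k\le2\eta$. Then
$N_\eta\le\eta^{-1}|K|_T\ind_{\Omega_0}$. The set $\{|u|<V,\ \eta<u\cdot n\le2\eta\}$ has
$\lambda$-measure at most $CV^{d-1}\eta^2$. For small $\eta$, use \eqref{eq:Gflux} with
$V=\eta^{-1/(42d)}$:
\[
\E_\Q N_\eta\le CV^{21d}\eta^2+C\eta^{-1}\Q(\Omega_0\setminus G_V)^{1/2}\le C\eta^{3/2}.
\]
Summing over dyadic $\eta$, we find
\[
\int_{t_0}^T\!\!\int_{\partial\D}\int_{|u|\le M}\big(1+(u\cdot n)^2\big)\gamma\,du\,dS\,dt
=2\,\E_\Q\sum_{\tau_k>t_0,\ |U_{\tau_k}|\le M}(a_k^{-1}+a_k)<\infty .
\]

Apply It\^o's formula to $f(t,Z_t)$, with $f$ as in Definition \ref{def:trace}. The expected sum of
the jumps is
\[
\E_\Q\sum_{\tau_k\le t}\big(f(\Rc\xi_k)-f(\xi_k)\big)
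=-\int_0^t\!\!\int_\Sigma(u\cdot n)\gamma f\,dS\,du\,ds,
\]
which gives \eqref{eq:green}. Finally, for a.e. $(t,x)$ both integrals in \eqref{eq:noperm}
converge absolutely over $\{|u|\le M\}$. The denominator is positive, and the numerator vanishes by
\eqref{eq:specular}.
\end{proof}

The same proof gives \eqref{eq:green} for test functions that do not vanish at $t=0$. One adds
$\int f(0)\,d\mu_0$ on the right, and writes the left side as the absolutely convergent integral of
$\gamma\,(f-f\circ\Rc)$ against $\lambda$ over $(0,t]\times\Sigma^+$.

\subsection{Pathwise uniqueness}

In this subsection we make the assumptions of Theorem \ref{thm:main}(iii). Put
\[
\dd(t,x)=\min\big(1,t,\dist(x,\D^c)\big),\qquad
O^{t_0}=\big\{(t,x)\in(0,T)\times\D:\max(t,\dist(x,\D^c))\ge t_0\big\}.
\]
The next estimate is proved in the Appendix. It is a pointwise inequality of Haj\l asz type
\cite{Haj}. The use of such inequalities along two solutions comes from Crippa and De Lellis
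\cite{CDL}, and from Champagnat and Jabin \cite{CJ}.

\begin{proposition}\label{prop:regularity}
For each $t_0>0$ there is a Borel function $H$, with values in $[0,\infty]$, such that
$\E_\Q\int_0^TH(t,X_t)\,dt<\infty$ and
\[
\|\pi_{t,x}-\pi_{t,y}\|_{TV}\le\frac{|x-y|}{\dd(t,x)}\big(H(t,x)+H(t,y)\big)
\]
whenever $(t,x),(t,y)\in O^{t_0}$ and $|x-y|\le\dd(t,x)/2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $Z,Z'$ be solutions on the same filtered space, with the same $Z_0$ and $W$. By (i) they have
the same law, hence the same conditional laws $\pi$. Put
\[
e_M=\int_0^T\Big(\int|b-b^M|(t,Z_t,v)\,\pi_{t,X_t}(dv)
+\int|b-b^M|(t,Z'_t,v)\,\pi_{t,X'_t}(dv)\Big)dt .
\]
By Lemma \ref{lem:tails}, the expectation of $e_M$ is at most $C\exp(-2M^{3/2})$. So, almost
surely, $e_M\le\exp(-M^{3/2})$ for all large integers $M$. Fix a sample point at which this holds,
both paths are admissible, and $H$ is integrable along both paths for every rational $t_0$.

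Suppose that $S=\inf\{t:Z_t\ne Z'_t\}<T$. The jump at $S$ is determined by the left limit, so
$Z_S=Z'_S$. Let $y(t)=\sup_{[S,t]}|U-U'|$. Then $|X_t-X'_t|\le(t-S)y(t)$, and $y(t)\to0$ as
$t\downarrow S$. Either $X_S\in\D$ or $Z_S\in\Sigma^-$. In both cases there are $S'>S$ and
$c,t_0>0$ such that, for $t\in(S,S']$, neither path has a collision, both $(t,X_t)$ and $(t,X'_t)$
belong to $O^{t_0}$, and
\[
\dd(t,X_t)\ge c(t-S)\ge2|X_t-X'_t| .
\]
The kernel $b^M$ is bounded by $M$ and has the same Lipschitz bound as $b$. So Proposition
\ref{prop:regularity} gives, for $t\in[S,S']$ and $M\ge1$,
\[
y(t)\le e_M+CM\int_S^t\big(1+H(r,X_r)+H(r,X'_r)\big)\,y(r)\,dr .
\]
Hence $y(S')\le\exp(-M^{3/2}+C'M)$ for large $M$, where $C'$ depends on the sample point but not on
$M$. Letting $M\to\infty$ gives $y(S')=0$, which contradicts the definition of $S$. So $Z=Z'$.

Strong existence follows by the Yamada--Watanabe argument (see \cite{Ku}). Two copies of the weak
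solution that are conditionally independent given $(Z_0,W)$ are solutions in a common filtration.
They coincide, so the solution is an adapted function of $(Z_0,W)$.
\end{proof}

\section{Non-uniqueness at the critical tail}\label{sec:example}

We prove Theorem \ref{thm:sharp}. The initial law is a mixture of beams, which become lighter and
faster as their index $j$ grows. Beam $j$ dominates a thin tube during a time of order $4^{-j}$.
There it amplifies an oscillation in velocity, triggered by the tail of beam $j+1$. We first
prescribe this drift, and then find a kernel that produces both it and the zero drift. The idea of
a relay of frequencies accumulating at the initial time goes back to counterexamples to unique
continuation, such as that of Pli\'s \cite{Pl}.

It suffices to treat $d=2$, since further coordinates can be taken independent and without drift.

\paragraph{Step 1. The two processes.}
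Put $\eta=1/100$ and
\[
T_j=4^{-j},\qquad k_j=16^j,\qquad\ell_j=64^j=T_j^{-3}=k_j^2T_j=k_j^{3/2},\qquad
V_j=\eps k_j^{1/\theta},
\]
where $\eps>0$ satisfies $a(2\eps)^{3\theta/2}<\eta$. Note that $V_{j+1}\ge16V_j$. All indices
satisfy $j\ge j_0$, where $j_0$ is large and is chosen last. Let $N$ be a random index whose law
$(m_j)$ is proportional to $\exp(-\eta\ell_j)$. Define disjoint tubes and amplitudes by
\[
\Tc_j=\{(t,x):T_j\le t\le2T_j,\ |x-t/T_j|\le\eta\},\qquad
\alpha_j(t)=\exp\big(-Ak_j^2(2T_j-t)\big).
\]
The absolute constant $A>0$ is fixed in Step 4. Let $\chi$ be smooth and even, with $0\le\chi\le1$,
equal to $1$ on $[\frac12,2]$ and supported in $\{\frac14\le|w|\le4\}$. Put
$\chi_j(w)=\chi(w/V_j)$ and
\[
\beta(t,x,w)=-\sum_j\ind_{\Tc_j}(t,x)\,\alpha_j(t)\,k_j\,\chi_j(w)\sin(k_jw).
\]
This function is odd and locally Lipschitz in $w$. It vanishes for $t>2T_{j_0}$, and
$|\beta|\le(4|w|/\eps)^\theta$.

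Let $\Phi$ be the $12$-periodic function equal to $y$ on $[-3,3]$ and to $6-y$ on $[3,9]$. Take
$w_0-V_N$ uniform on $[0,2\pi]$ and $z_0$ uniform on $[0,12]$. These two variables, $N$, and two
Brownian motions $W^1,W^2$ are independent. Set
\[
y_t=\frac t{T_N}+\int_0^tW^1_s\,ds,\qquad dw_t=\beta(t,\Phi(y_t),w_t)\,dt+dW^2_t,\qquad
z_t=z_0+\int_0^tw_s\,ds .
\]
We fold these paths into the square, as is done for the half-space in \cite{BJ11}:
\[
X_t=(\Phi(y_t),\Phi(z_t)),\qquad U_t=(\Phi'(y_t)\dot y_t,\ \Phi'(z_t)w_t),
\]
with $U$ taken right continuous. By Girsanov's theorem and the argument of Theorem
\ref{thm:linear}, the folding points are met finitely often and transversally. Since $\beta$ is odd
in $w$, $(X,U)$ solves the reflected equation with drift $\beta(t,X^1,U^2)e_2$, driven by the
Brownian motion $(\int\Phi'(y)\,dW^1,\int\Phi'(z)\,dW^2)$.

The second process is obtained by replacing $w$ with $w^0=w_0+W^2$. It has no drift, and has the
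same initial law $\mu_0$. For large $j_0$,
$\jap{U_0}^{3\theta/2}\le(2V_N)^{3\theta/2}=(2\eps)^{3\theta/2}\ell_N$. So $\mu_0$ has the required
exponential moment, and both processes satisfy $\sup_t\E|U_t|<\infty$.

Modulo $12$, $z_t$ is uniform and independent of $(N,y,w)$. Hence, for even $\varphi$,
\begin{equation}\label{eq:even}
\E[\varphi(U_t^2)\mid X_t]=\E[\varphi(w_t)\mid X_t^1],
\end{equation}
and the same holds for the second process, with $w^0$.

\paragraph{Step 2. Separation of the beams.}
Let $g_t$ be the centred Gaussian density of variance $t^3/3$, and let $p(t,\cdot)$ be the density
of $X^1_t$. As $\Phi$ is $1$-Lipschitz, the density of $X_t^1$ given $N=i$ is at most
\[
Ct^{-3/2}\exp\big(-|x-\Phi(t/T_i)|^2/t^3\big).
\]
Let $(t,x)\in\Tc_j$. For $i<j$ we have $t/T_i\le\frac12$, so the exponential is at most
$\exp(-2\eta\ell_j)$. The beams $i>j$ have total mass at most $Cm_j\exp(-63\eta\ell_j)$. For $i=j$,
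the density is at most $Cg_t(x-t/T_j)$, and
$g_t(x-t/T_j)\ge ct^{-3/2}\exp(-\frac32\eta^2\ell_j)$. It follows that
\begin{equation}\label{eq:dominate}
p(t,x)\le Cm_j\,g_t(x-t/T_j)\qquad\text{on }\Tc_j .
\end{equation}

The beams are also separated in velocity. For large $j_0$, Gronwall's lemma gives
$|w_t-w_0|\le w_0/10+2\sup|W^2|$. Let $\Omega_i=\{\sup_{[0,1]}|W^2|\le V_i/20\}$. This event is
independent of $(N,y)$, and its complement has probability at most $4\exp(-V_i^2/800)$. On
$\Omega_i$,
\begin{equation}\label{eq:label}
\chi_i(w_t)=\chi_i(w^0_t)=\ind_{\{N=i\}}\qquad\text{for all }t .
\end{equation}
On $\Omega_i\cap\{N=i\}$, the path $w$ stays in $[V_i/2,2V_i]$. It therefore coincides with the
solution of
\[
d\hat w^i_t=-\ind_{\Tc_i}(t,X_t^1)\,\alpha_i(t)\,k_i\sin(k_i\hat w^i_t)\,dt+dW^2_t,
\qquad\hat w^i_0=w_0 .
\]

\paragraph{Step 3. The oscillation carried by a beam.}
Let $c_i(t)=\E[\cos(k_i\hat w^i_t)\mid N,y]$, where we condition on the whole path $y$. Then
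$c_i(0)=0$, because $k_i$ is an integer. By It\^o's formula,
\[
c_i'(t)=-\tfrac12k_i^2c_i(t)
+k_i^2\alpha_i(t)\ind_{\Tc_i}(t,X^1_t)\,\E[\sin^2(k_i\hat w^i_t)\mid N,y].
\]
In the time scale $k_i^2t$, the process $k_i\hat w^i$ is a Brownian motion with a drift bounded by
$1$. Girsanov's theorem on the last unit of time shows that the last expectation is at least an
absolute constant $c>0$ when $t\ge T_i$. Consequently,
\begin{equation}\label{eq:signal}
\begin{aligned}
S_i(t,x)&:=\E\big[\ind_{\{N=i\}}\cos(k_i\hat w^i_t)\mid X^1_t=x\big]\\
&\ge\frac{c\,m_i}{p(t,x)}\int_{T_i}^{t\wedge2T_i}k_i^2e^{-k_i^2(t-r)/2}\alpha_i(r)\,q_i(r;t,x)\,dr .
\end{aligned}
\end{equation}
Here $q_i(r;t,\cdot)$ is the density of $y_t$ on the event $\{(r,y_r)\in\Tc_i\}$, given $N=i$.

\paragraph{Step 4. The oscillation dominates the amplitude.}
For $(t,x)\in\Tc_j$, set $i=j$ if $t\ge T_j+k_j^{-2}$, and $i=j+1$ otherwise. We claim that, for a
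suitable $A$ and some $c>0$ independent of $j$ and $j_0$,
\begin{equation}\label{eq:relay}
S_i(t,x)\ge c\,\alpha_j(t).
\end{equation}

Suppose first that $i=j$. Restrict the integral in \eqref{eq:signal} to $r\in[t-k_j^{-2},t]$, where
$\alpha_j(r)\ge e^{-A}\alpha_j(t)$. Given $N=j$ and $y_t=x$, the variable $y_r-r/T_j$ is Gaussian.
Its variance is at most $t^3/3\le\eta^2$, and its mean is
\[
\frac{r^2(3t-r)}{2t^3}\,(x-t/T_j)\in[-\eta,\eta].
\]
So $q_j(r;t,x)\ge\frac13g_t(x-t/T_j)$, and \eqref{eq:dominate} gives
$S_j\ge ce^{-A}\alpha_j(t)$.

Suppose next that $i=j+1$. Restrict the integral to $r\in[2T_i-k_i^{-2},2T_i]$, where
$\alpha_i(r)\ge e^{-A}$ and $T_j/2\le t-r\le2T_j$. Given $N=i$, the event
$\{(r,y_r)\in\Tc_i,\ |W^1_r|\le1\}$ has probability at least $\frac12$. On this event, given the
past at time $r$, $y_t$ is Gaussian with mean bounded by $12$ and variance in $[T_j^3/24,1]$. Hence
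$q_i(r;t,x)\ge\exp(-C\ell_j)$. We also have
\[
m_i\ge\exp(-\ell_j),\qquad p(t,x)\le C\ell_j^{1/2},\qquad k_i^2(t-r)/2\le256\,\ell_j .
\]
Thus $S_i\ge\exp(-A-C_2\ell_j)$, with an absolute constant $C_2$ that does not depend on $A$. In
this case $\alpha_j(t)\le\exp(A-A\ell_j)$. The choice $A=C_2$ proves \eqref{eq:relay}.

\paragraph{Step 5. The kernel.}
For $(t,x)\in\Tc_j$ and $i$ as in Step 4, put
\[
\varphi(t,x,w)=\chi_i(w)\big(\cos(k_iw)-\nu(t,x)\big).
\]
Here $\nu(t,x)\in[-1,1]$ is chosen so that $\E[\varphi(t,x,w^0_t)\mid X^1_t=x]=0$. Let
$\Theta(t,x)=\E[\varphi(t,x,w_t)\mid X^1_t=x]$. Subtract these two expectations, and use
\eqref{eq:label} together with $\E[\cos(k_iw^0_t)\mid N,y]=0$. This gives
\[
|\Theta(t,x)-S_i(t,x)|\le C\exp(-V_j^2/800).
\]
Now $V_j^2\ge\eps^2256^j$, while $\alpha_j(t)\ge\exp(-A\,64^j)$. For large $j_0$,
\eqref{eq:relay} therefore yields $\Theta\ge c\,\alpha_j>0$ on every $\Tc_j$. Define
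\[
b(t,x,u,v)=\beta(t,x_1,u_2)\,\frac{\varphi(t,x_1,v_2)}{\Theta(t,x_1)}\;e_2
\]
when $(t,x_1)$ belongs to a tube, and $b=0$ otherwise. On $\Tc_j$ we have
$|b|\le Ck_j=C(V_j/\eps)^\theta$, and $b$ vanishes unless $|u_2|$ and $|v_2|$ are both at least
$V_j/4$. So $|b|\le L\min(\jap u,\jap v)^\theta$.

By \eqref{eq:even}, the drift \eqref{eq:drift} equals $\beta e_2$ for the first process and $0$ for
the second. Both are therefore solutions of \eqref{eq:model}. Since $\Theta>0$ on the tubes, their
laws differ at every time $t\in[T_j,2T_j]$, $j\ge j_0$. This proves Theorem \ref{thm:sharp}.\qed

\appendix
\section{Appendix: proof of Proposition \ref{prop:regularity}}

We gain almost one third of a derivative in $x$ at each step. Such gains go back to Bouchut
\cite{Bo}, and are iterated for the linear equation in the appendix of \cite{BJ15}. We work in
$L^1$, where the nonlinearity can be controlled without a lower bound on the density.

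Below, $\|\cdot\|$ is the norm of $L^1((0,T)\times\R^{2d})$, and functions are extended by zero
outside $\D$. Put $\bar\rho=\int\rho\,du$, so that
$\pi_{t,x}(du)=\rho(t,x,u)\,du/\bar\rho(t,x)$. For nonnegative $g,g'\in L^1(\R^d)$ with positive
masses $\bar g,\bar g'$, we have
\begin{equation}\label{eq:ratio}
\Big\|\frac g{\bar g}-\frac{g'}{\bar g'}\Big\|_{L^1}\le\frac{2\|g-g'\|_{L^1}}{\max(\bar g,\bar g')} .
\end{equation}

\paragraph{Step 1. Localisation.}
Fix $t_0$, on which constants may now depend. For dyadic $r\le\frac12$, let
$O_r=O^{t_0}\cap\{r\le\dd\le6r\}$. Choose smooth cutoffs $\chi_0,\dots,\chi_4$ of $(t,x)$, with
values in $[0,1]$ and with derivatives of order $k\le2$ bounded by $Cr^{-k}$. We require that
$\chi_4=1$ on $O_r$, that $\chi_j=1$ on the support of $\chi_{j+1}$, and that $\chi_0$ be supported
within distance $r/2$ of $O_r$. Put $f_j=\chi_j\rho$.

For small $r$, each point of the support of $\chi_0$ satisfies either $t\le7r$, or else
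$t\ge t_0/2$ and $\dist(x,\D^c)\le7r$. This boundary layer has volume at most $Cr$. Apply
\eqref{eq:Gdensity} and \eqref{eq:G}, with $V$ a small negative power of $r$. Since $\sup_t|U_t|$
has all its moments, we obtain
\begin{equation}\label{eq:mass}
\|f_j\|\le C_\eps r^{1-\eps}\qquad\text{for every }\eps>0 .
\end{equation}
For the finitely many remaining values of $r$ this is trivial.

\paragraph{Step 2. Bootstrap.}
Let $\Delta_hg(t,x,u)=g(t,x+r^{3/2}h,u)-g(t,x,u)$, for $0<|h|\le1$. We show that, for every
$\eps>0$,
\begin{equation}\label{eq:besov}
\|\Delta_h^2f_j\|\le C_\eps r^{1-\eps}|h|^{3j/10},\qquad0\le j\le4 .
\end{equation}
The case $j=0$ is \eqref{eq:mass}. Suppose that \eqref{eq:besov} holds for some $j\le3$. Since
$3j/10<1$, iterating the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$ gives the same bound for
$\|\Delta_hf_j\|$.

The function $f_{j+1}$ vanishes near $t=0$. It satisfies, in distributions on
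$(0,T)\times\R^{2d}$,
\[
\Big(\partial_t+u\cdot\nabla_x-\frac{\sigma^2}2\triangle_u\Big)f_{j+1}=S-\nabla_u\cdot J,
\]
where $S=(\partial_t\chi_{j+1}+u\cdot\nabla_x\chi_{j+1})f_j$ and $J=\chi_{j+1}Bf_j$. The free
semigroup commutes with translations in $x$. For its Gaussian kernel at time $s$, a derivative in
the initial velocity costs $Cs^{-1/2}$ in $L^1$. Applying $\Delta_h$ contributes a further factor
$C\min(1,|h|(r/s)^{3/2})$. Integrating these bounds over $s>0$ in Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\Delta_h^2f_{j+1}\|\le Cr|h|^{2/3}\|\Delta_hS\|+Cr^{1/2}|h|^{1/3}\|\Delta_hJ\| .
\end{equation}
Let $M\ge1$. Restrict $S$ to $\{|u|\le M\}$, and replace $b$ by $b^M$ in $J$. By the moment bounds,
this changes $rS$ and $J$ by at most $C_pM^{-p}$ in norm, for every $p$. For the truncated terms we
use \eqref{eq:ratio}, the Lipschitz bound on $b^M$ in $x$, and the bounds on the cutoffs. Note that
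$f_j(t,x,\cdot)$, when it is not zero, is proportional to the density of $\pi_{t,x}$. We obtain
\[
r\|\Delta_hS\|+\|\Delta_hJ\|\le CM\big(\|\Delta_hf_j\|+|h|\,\|f_j\|\big)+C_pM^{-p}.
\]
Take $M=(r|h|)^{-\eps}$ with $\eps<1/30$, and $p=2/\eps$. Then \eqref{eq:duhamel} gives
\eqref{eq:besov} for $j+1$, with $2\eps$ in place of $\eps$.

\paragraph{Step 3. The pointwise inequality.}
Let $f_4=\sum_{k\ge0}g_k$ be a Littlewood--Paley decomposition in $x$, with even kernels, where
$g_k$ has frequencies at most $C\omega_k$ and $\omega_k=2^kr^{-3/2}$. For $k\ge1$, $g_k$ is an
integral of second differences of $f_4$ against a rapidly decreasing kernel. So \eqref{eq:mass} and
\eqref{eq:besov} give $\|g_k\|\le C_\eps r^{1-\eps}2^{-6k/5}$. Define
\[
H_r(t,x)=\sum_{k\ge0}\Big(\omega_k\|g_k(t,x,\cdot)\|_{L^1}
+\sup_{|y-x|\le1/\omega_k}\|\nabla_xg_k(t,y,\cdot)\|_{L^1}\Big).
\]
Each $g_k$ is reproduced by convolution with a Schwartz kernel at scale $1/\omega_k$. Hence the
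integral of the supremum over $(t,x)$ is at most $C\omega_k\|g_k\|$. With $\eps=\frac14$ we get
\[
\int H_r\,dt\,dx\le C\sum_k\omega_k\|g_k\|\le Cr^{-3/4}.
\]
To estimate $g_k(t,x,\cdot)-g_k(t,y,\cdot)$, use the first term of $H_r$ when
$|x-y|>1/\omega_k$, and the second otherwise. For $(t,x)$ and $(t,y)$ outside a null set, this
yields
\[
\|f_4(t,x,\cdot)-f_4(t,y,\cdot)\|_{L^1}\le|x-y|\,\big(H_r(t,x)+H_r(t,y)\big).
\]

Put $H=8\sum_rrH_r/\bar\rho$, the sum being over dyadic $r\le\frac12$, and put $H=\infty$ on the
exceptional null sets. Then
\[
\E_\Q\int_0^TH(t,X_t)\,dt\le C\sum_rr^{1/4}<\infty .
\]
Given $(t,x)$ and $(t,y)$ as in the proposition, choose the dyadic $r$ with
$\dd(t,x)/4<r\le\dd(t,x)/2$. Both points lie in $O_r$, where $f_4=\rho$. The conclusion follows
from \eqref{eq:ratio}.\qed

\end{document}
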